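# Optimal Castelnuovo bounds for curves in projective 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the five families of complete intersection Calabi–Yau 3-folds, Zhiyu Liu conjectured that the Castelnuovo bound can be lowered by an explicit periodic function of the degree, and he verified this in finitely many degrees.

We prove this conjecture in every degree, and we show that the Gopakumar–Vafa invariant on the bound is never zero. This determines the top genus of the Gopakumar–Vafa invariants of these 3-folds exactly. For an arbitrary projective 3-fold, with no hypothesis on the singularities, the Picard number or the characteristic, we prove that the maximal genus is eventually a quasi-polynomial in the degree.

The proofs use Hilbert functions and linkage, and do not use the Bayer–Macrì–Toda inequality.

## 1. Introduction

The Gopakumar–Vafa (GV) invariants of a Calabi–Yau 3-fold vanish once the genus is large compared with the degree. In the computation of higher genus Gromov–Witten invariants in [HKQ], these vanishings serve as boundary conditions, so one would like to know exactly where they begin.

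Let $X$ be a smooth complex projective Calabi–Yau 3-fold with $\mathrm{NS}(X)=\mathbb ZH$ and $n=H^3$, and let $mH$ be very ample. The Castelnuovo bound conjecture predicts that $\mathsf{GV}_{g,d}=0$ for
$$g>\frac{d^2}{2n}+\frac d2+1.\tag{1.1}$$
It was derived from the Bayer–Macrì–Toda inequality in [LR, AFKPS]. The main theorem of [Liu] proves it unconditionally for large $d$, with the linear coefficient $\frac12$ replaced by $\frac{nm^3-4m}{2}$. Di Gennaro, Rapagnetta and Sabatino improved the linear term [DRS1], and proved (1.1) for complete intersections when $d\gg n$ [DRS2]. Li, Liu, Perry and Zhao [LLPZ] obtained the corresponding genus bound in all degrees, up to the additive constant $660m^{8/3}n$.

The bound (1.1) is not expected to be optimal. Consider the complete intersection Calabi–Yau 3-folds $X_{k_1,\dots,k_r}\subset\mathbb P^{r+3}$, where $k_1\ge\dots\ge k_r\ge2$, $\sum(k_i-1)=4$ and $n=k_1\cdots k_r$. Expand an integer $j\geq0$ as
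$$j=a_1+a_2k_1+\dots+a_rk_1\cdots k_{r-1}+a_{r+1}n,\qquad 0\le a_i<k_i\ \text{ for } i\le r,$$
and let $s(j)=a_1+\dots+a_{r+1}$ be its digit sum. We define $W$, $G$ and $\epsilon$ by
$$W(d)=\sum_{j<d}s(j),\qquad G(d)=W(d)-d+1=\frac{d^2}{2n}+\frac d2+1-\epsilon(d).$$
The function $\epsilon$ is even and $n$-periodic (Lemma 2.1), and $\epsilon(0)=0$. Its remaining values are:

| $X$ | $n$ | $\epsilon(1),\dots,\epsilon(\lfloor n/2\rfloor)$ |
|---|---|---|
| $X_5$ | 5 | $\frac85,\frac{12}5$ |
| $X_{4,2}$ | 8 | $\frac{25}{16},\frac94,\frac{33}{16},1$ |
| $X_{3,3}$ | 9 | $\frac{14}9,\frac{20}9,2,\frac{26}9$ |
| $X_{3,2,2}$ | 12 | $\frac{37}{24},\frac{13}6,\frac{15}8,\frac83,\frac{61}{24},\frac32$ |
| $X_{2,2,2,2}$ | 16 | $\frac{49}{32},\frac{17}8,\frac{89}{32},\frac52,\frac{105}{32},\frac{25}8,\frac{97}{32},2$ |

These are exactly the corrections listed by Liu, whose conjecture can therefore be stated as follows.

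**Conjecture 1.1** (Optimal Castelnuovo Bound Conjecture, [Liu, Conjecture 5.1]). *On a smooth complex complete intersection Calabi–Yau 3-fold, every 1-dimensional closed subscheme of degree $d$ has arithmetic genus at most $G(d)$.*

In [Liu, Theorem 5.2] this is proved for $d\le 15,8,9,6,6$ respectively. We prove it for all $d$, and show that the resulting vanishing theorem cannot be improved in any degree.

**Theorem 1.2** (Theorems 5.2 and 5.5). *Let $X$ be a smooth complex complete intersection Calabi–Yau 3-fold. For every $d\geq1$,*
$$\max\{g:\mathsf{GV}_{g,d}\neq0\}=G(d)=\frac{d^2}{2n}+\frac d2+1-\epsilon(d).$$

### 1.1. Bounds of the arithmetic genus

Let $\mathbf k$ be an algebraically closed field of any characteristic. We write $g^X_{\max}(d)$ for the largest arithmetic genus of a 1-dimensional closed subscheme of degree $d$ in $X$.

**Theorem 1.3** (Theorem 4.1). *Let $X$ be a locally factorial complete intersection over $\mathbf k$ of one of the five types above. Then $g^X_{\max}(d)\le G(d)$ for all $d\ge1$. Every subscheme attaining the bound is arithmetically Cohen–Macaulay and lies in a hyperplane.*

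For arbitrary 3-folds we obtain an exact formula in large degree. Let $(X,H)$ be a polarised projective scheme of dimension 3, and let $\delta$ be the least degree of an integral surface in $X$. For an integral surface $S$ of degree $\delta$, write
$$\chi(\mathcal O_S(tH))=\tfrac\delta2t^2-\lambda_S\delta t+\chi(\mathcal O_S).$$
Let $\lambda$ be the largest of the finitely many values $\lambda_S$.

**Theorem 1.4** (Theorem 4.4). *For each class $f\in\mathbb Z/\delta$ containing the degree of a curve in $X$, there are rational numbers $\beta_f\le\lambda$ and $\gamma_f$ such that*
$$g^X_{\max}(d)=\frac{d^2}{2\delta}+\beta_fd+\gamma_f+1$$
*for all sufficiently large $d\equiv f$. Moreover $\beta_0=\lambda$.*

This replaces the upper bound and the limit formula of [Liu, Theorems 1.4 and 1.7] by an equality. It also removes their hypotheses of factoriality, isolated singularities and Picard number one. For Calabi–Yau 3-folds, it shows that an even periodic correction is a general phenomenon.

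**Corollary 1.5** (Corollary 5.3). *Let $X$ be a smooth complex projective Calabi–Yau 3-fold with $\mathrm{NS}(X)=\mathbb ZH$. There is an even function $\epsilon_X\colon\mathbb Z/n\to\mathbb Q\cup\{+\infty\}$ such that, for all large $d$ with $\epsilon_X(d)$ finite,*
$$g^X_{\max}(d)=\frac{d^2}{2n}+\frac d2+1-\epsilon_X(d),$$
*and $\mathsf{GV}_{g,d}=0$ above this genus. In a class where $\epsilon_X=+\infty$, the vanishing holds for large $d$ with any fixed constant in place of $\epsilon_X(d)$.*

The threshold for $d$ in these two statements is not effective. We also do not determine the sign of $\epsilon_X$ in general, so we claim (1.1) only for complete intersections.

### 1.2. Extremal invariants

For $X$ as in Theorem 1.2, put $N_d=\mathsf{GV}_{G(d),d}$ and $N_0=1$. Define
$$\langle m\rangle=(-1)^{m-1}m,\qquad v_b(d)=\sum_{j\ge d}\max\{0,\,b+1-s(j)\}.$$

**Theorem 1.6** (Theorem 5.4). *If $d,d'\ge0$ and $d+d'=bn$ with $b\ge1$, then*
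$$\langle v_1(d)+1\rangle\,\langle v_b(d)\rangle\,N_d=\langle v_1(d')+1\rangle\,\langle v_b(d')\rangle\,N_{d'}.\tag{1.2}$$

Thus every $N_d$ is an explicit non-zero multiple of some $N_f$ with $0\le f\le n/2$. On the quintic, for instance, $N_1=2875$ gives $N_4=8625$, $N_6=-34500$ and $N_9=60375$. Extremal invariants in degrees divisible by $n$ were computed in [LR, AFKPS].

### 1.3. An inductive method

The proof of Theorem 1.3 has three steps.

**Step 1: Hyperplane section.** Following Castelnuovo, we bound the genus by the Hilbert function of a hyperplane section $\Gamma$. We use the generic hyperplane, over a function field, so that $\Gamma$ lies on a factorial surface in every characteristic.

**Step 2: Residuation and linkage.** We lower $\deg\Gamma$ either by splitting $\Gamma$ along a divisor, as is done for curves in [LR, Liu], or by a classical double link. Where neither operation applies, direct estimates leave only the case that $\Gamma$ lies on two coprime quadrics.

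**Step 3: Artinian algebras.** In that case we pass to an Artinian algebra and use Hopf's lemma, which also appears in [DRS2]. Either the algebra can be split along a linear form and the induction continues, or it is too large in degree two to be extremal.

The statement proved in Step 3 is modelled on the Eisenbud–Green–Harris conjecture [EGH]. A proof of that conjecture in characteristic zero has been announced in [OAI]; we do not use it.

### Plan of the paper

Section 2 collects facts on Hilbert functions and digit sums. Section 3 treats hyperplane sections. Theorems 1.3 and 1.4 are proved in Section 4, and the enumerative results in Section 5.

### Notations and conventions

- A *curve* is any closed subscheme $C$ of dimension at most one, and $g(C)=1-\chi(\mathcal O_C)$.
- ACM means arithmetically Cohen–Macaulay, and UFD means unique factorisation domain.
- We put $[k]=1+t+\dots+t^{k-1}$.
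- Unless stated otherwise, $(k_1,\dots,k_r)$ is one of the five Calabi–Yau types.

## 2. Hilbert functions

### 2.1. Classical results

Let $A$ be a Cohen–Macaulay standard graded algebra over an infinite field. Its Hilbert series is $h_A(t)/(1-t)^{\dim A}$, where the *$h$-polynomial* $h_A=\sum h_it^i$ is the Hilbert series of an Artinian reduction. We need three facts.

**Growth.** Macaulay's theorem [BH, Theorem 4.2.10] gives
$$h_3\le3\Rightarrow h_4\le h_3,\qquad h_3\le6\Rightarrow h_4\le h_3+1,\qquad h_4\le8\Rightarrow h_5\le h_4+1.\tag{2.1}$$
Suppose that $A=P/J$ for a polynomial ring $P$, and that $P/(J_3)$ is Artinian. Then Gotzmann's persistence theorem [BH, Theorem 4.3.3] excludes $h_4=h_3+1$ when $h_3\le 6$.

**Hopf's lemma.** Over an algebraically closed field, if no product of two non-zero elements of $A_1$ vanishes, then $\dim A_2\ge2\dim A_1-1$. Indeed, the projectivised kernel of $A_1\otimes A_1\to A_2$ misses the Segre variety.

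**Linkage** [Mig, Chapter 5]. Let $T$ be Gorenstein with $\sigma=\deg h_T$, and let $A=T/J$ be zero or Cohen–Macaulay of the same dimension. Then so is its link $A'=T/(0:J)$, and
$$h_A(t)+t^\sigma h_{A'}(1/t)=h_T(t).\tag{2.2}$$

### 2.2. Digit sums

Put $h^{(d)}=\sum_{j<d}t^{s(j)}$. In particular,
$$h^{(n)}=[k_1]\cdots[k_r]=1+rt+(n-2r-2)t^2+rt^3+t^4,\qquad W(n)=2n.$$

**Lemma 2.1.**

(a) *We have $h^{(n+d)}=h^{(n)}+t\,h^{(d)}$.*

(b) *Let $N$ be $k_1\cdots k_v$ with $v\le r$, or a positive multiple of $n$, and let $\sigma=s(N-1)$. If $d+d'=N$, then $h^{(d)}(t)+t^\sigma h^{(d')}(1/t)=h^{(N)}(t)$.*

(c) *The function $\epsilon$ is $n$-periodic and even, and $\epsilon<10/3$.*

*Proof.* Parts (a) and (b) follow from $s(n+j)=s(j)+1$ and $s(N-1-j)=\sigma-s(j)$. They give $W(n+d)=2n+d+W(d)$, and $W(n-d)=2n-4d+W(d)$ for $d\le n$. Since $\epsilon(d)=\frac{d^2}{2n}+\frac{3d}2-W(d)$, this gives periodicity and evenness. The upper bound is read from the table. ∎

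For binary digits, the following inequality goes back to Graham [Gra].

**Lemma 2.2.** *If $0\le m\le c$, then $W(c+m)\ge W(c)+W(m)+m$. Equality implies $h^{(c+m)}=h^{(c)}+t\,h^{(m)}$. Moreover, $\epsilon$ is subadditive.*

*Proof.* Write $p\preceq p'$ if $p'$ arises from $p$ by raising the exponents of some monomials. We prove $h^{(c)}+th^{(m)}\preceq h^{(c+m)}$ for arbitrary $k_1,\dots,k_r\geq2$, by induction on $r$. For $r=0$ we have $s(j)=j$, and the claim is clear.

Let $\bar s$ and $\bar h$ refer to $k_2,\dots,k_r$. Sorting by the first digit gives $h^{(d)}=\sum_{i<k_1}t^i\,\bar h^{(d_i)}$. Here $d_0\ge\dots\ge d_{k_1-1}$ have sum $d$ and differ by at most one. As $m_i\le c_i$, induction gives
$$h^{(c)}+t\,h^{(m)}\preceq\sum_it^i\,\bar h^{(c_i+m_i)}.$$

The sequence $c_i+m_i$ is non-increasing, and its terms differ by at most two. Suppose that both $u+2$ and $u$ occur. Replace the last $u+2$, at place $i$, and the first $u$, at place $i'>i$, by $u+1$. This replaces $t^{i+\bar s(u+1)}$ by $t^{i'+\bar s(u)}$. The exponent does not drop, because $\bar s(u+1)\le\bar s(u)+1$. Repeating this, we reach $h^{(c+m)}$.

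Finally, for $m\le c\le n$ we get $\epsilon(c)+\epsilon(m)-\epsilon(c+m)\ge m-cm/n\ge0$. The general case follows by periodicity. ∎

**Definition 2.3.** For a polynomial $h$ with non-negative integer coefficients and $h(1)=d$, put
$$w(h)=\sum_i ih_i,\qquad e(h)=\frac{d^2}{2n}+\frac{3d}2-w(h).$$
We call $h$ *admissible* if $w(h)<W(d)$ or $h=h^{(d)}$.

Since $e(h)-\epsilon(d)=W(d)-w(h)$, an admissible $h$ satisfies $e(h)\ge\epsilon(d)$. Conversely, $h$ is admissible if $e(h)>\epsilon(d)$, and in particular if $e(h)\ge10/3$. Completing the square gives, for every $\theta$,
$$e(h)=\frac{\big(d-(\theta-\frac32)n\big)^2}{2n}-\frac n2\Big(\theta-\frac32\Big)^2+\sum_i(\theta-i)h_i.\tag{2.3}$$
Put $\rho=3r+10-9n/8$. In all five cases,
$$\rho\ge4,\qquad\rho+r\ge63/8.\tag{2.4}$$

## 3. Hyperplane sections

### 3.1. Artinian algebras

Set $k_{r+1}=k_{r+2}=2$ and $n_v=k_1\cdots k_v$.

**Proposition 3.1.** *Let $P$ be a polynomial ring in $r+2$ variables over a field, and let $J$ be a homogeneous ideal containing a regular sequence of degrees $k_1,\dots,k_{r+2}$. Then the Hilbert series $h$ of $A=P/J$ is admissible.*

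*Proof.* We may assume that the field is algebraically closed. We use induction on the length $d$ of $A$, the cases $d\le1$ being trivial.

Let $v=h_1$, and write $A=P'/J'$ with $P'$ a polynomial ring in $v$ variables. The forms of degree at most $k_i$ in $J$ define an affine cone of dimension at most $i-1$. The same then holds for $J'$. We can therefore choose successively forms of degrees $k_v,\dots,k_1$ in $J'$ that form a regular sequence. So $A$ is a quotient of a complete intersection $T$ with $h_T=[k_1]\cdots[k_v]$.

Let $A'$ be the link of $A$ in $T$, with Hilbert series $h'$ and length $d'=n_v-d$. It also satisfies the hypothesis: complete the regular sequence with powers of the missing variables.

**Case 1: $d'<d$.** By induction $h'$ is admissible. If $v\le r+1$, then $h_T=h^{(n_v)}$. Comparing (2.2) with Lemma 2.1(b) gives $W(d)-w(h)=W(d')-w(h')$. It also shows that $h'=h^{(d')}$ implies $h=h^{(d)}$. So $h$ is admissible.

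If $v=r+2$, then $d+d'=4n$, and (2.2) gives $w(h)-w(h')=3(d-d')$. Hence
$$e(h)=e(h')+\tfrac12(d-d')>\epsilon(d')=\epsilon(d).$$

**Case 2: $\ell\ell'=0$ for some non-zero $\ell,\ell'\in A_1$.** Since $\ell'A$ is killed by $\ell$, we have $\dim\ell A+\dim\ell'A\le d$. So we may assume that $m=\dim\ell A\le d/2$. The algebras $A/(\ell)$ and $A/(0:\ell)$ have lengths $d-m$ and $m$, and
$$h=h_{A/(\ell)}+t\,h_{A/(0:\ell)}.$$
By induction and Lemma 2.2,
$$w(h)\le W(d-m)+W(m)+m\le W(d).$$
Equality forces $h=h^{(d-m)}+th^{(m)}=h^{(d)}$.

**Case 3: neither case occurs.** By Hopf's lemma, $h_2\ge2v-1$. Hence $3v\le d\le n_v/2$. For each of the five types, $n_v<6v$ when $v\le r$, so $v\ge r+1$.

Suppose that $v=r+1$. Then $3r+3\le d\le n\le3r+4$, so $d\in\{n-1,n\}$ and $\sum_{i\ge3}h_i\le1$. It follows that
$$w(h)\le2d-v-1<2d-2\le W(d).$$

Suppose that $v=r+2$. Then $d\le 2n\le d'$ and $\deg h_T=6$. As $A'\ne0$, (2.2) gives $h_6=0$.

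We claim that $h_5=0$ as well. Otherwise $h'_1\le r+1$, so $A'$ is a quotient of a complete intersection of type $(k_1,\dots,k_{r+1})$. That algebra has length $2n$, so it equals $A'$. Now (2.2) gives $h=h^{(2n)}$, contradicting $h_1=r+2$.

Using (2.3) with $\theta=3$ and $h_2\ge2r+3$, we obtain
$$e(h)\ge\frac{(d-3n/2)^2}{2n}+\rho+r-h_4.\tag{3.1}$$
If $h_4\le4$, we are done by (2.4). Otherwise $h_3\ge4$ by (2.1), and
$$9\le h_3+h_4\le d-3r-6\le2n-3r-6.$$
The last number is $1,4,6,9,14$ for the five types. Hence $n\ge12$, so $k_1\le3$ and $P/(J_3)$ is Artinian.

We deduce that $h_4\le h_3$. For $h_3\le6$ this follows from (2.1) and Gotzmann's theorem, and for $h_3\ge7$ it follows from $h_3+h_4\le14$. Thus $h_3+h_4\geq10$, so $n=16$ and $28\le18+2h_4\le d\le32$. In these degrees $\epsilon(d)\le89/32$, whereas (3.1) gives
$$e(h)\ge\frac{(h_4-3)^2}8+8-h_4=\frac{(h_4-7)^2}8+3>\frac{89}{32}.\qquad∎$$

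### 3.2. Points on factorial surfaces

**Proposition 3.2.** *Let $K$ be an infinite field. Let $R$ be the homogeneous coordinate ring of a complete intersection surface of type $(k_1,\dots,k_r)$ in $\mathbb P^{r+2}_K$, and assume that $R$ is a UFD. Then every finite subscheme $\Gamma\subset\operatorname{Proj}R$ has admissible $h$-polynomial.*

*Proof.* We use induction on $d=\deg\Gamma$, for all $K$ and $R$ simultaneously. The case $d=0$ is trivial. Let $I\subset R$ be the saturated ideal of $\Gamma$, let $a$ be its initial degree, and let $h$ be the $h$-polynomial of $\Gamma$. Write $e(\Gamma)=e(h)$. We have
$$w(h)=\sum_{i\ge0}\big(d-\dim(R/I)_i\big).\tag{3.2}$$
The numbers $c_i=\dim R_i-\dim R_{i-1}$ are
$$c_0=1,\quad c_1=r+2,\quad c_2=n+1,\quad c_i=(i-1)n\ \text{ for } i\ge3.$$

**Step 1: Residuation.** Let $D\notin I$ be a form of degree $p>0$. Let $\Gamma_1$ be defined by $I:D$, and let $\Gamma_2=\Gamma\cap V(D)$. Their degrees satisfy $d_1+d_2=d$ and $d_1>0$. Put $\mu=\dim_KI_{\Gamma_2}/(I+(D))$. By (3.2) and the exact sequence
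$$0\to(R/(I:D))(-p)\to R/I\to R/(I+(D))\to0,$$
we have $e(\Gamma)=e(\Gamma_1)+e(\Gamma_2)+d_1(d_2/n-p)+\mu$. If $d_2>0$, induction and the subadditivity of $\epsilon$ give
$$e(\Gamma)\ge\epsilon(d)+d_1(d_2/n-p)+\mu.\tag{3.3}$$
We may therefore assume that
$$\deg(\Gamma\cap V(D))\le n\deg D\quad\text{for every form }D\notin I.\tag{3.4}$$

Suppose that the elements of $I_a$ have a common factor $D$ of degree $p$, with $0<p<a$. Choose $0\ne DD'\in I_a$. Then $D'$ lies in $I:D$ but not in $I$, so $d_2>0$. Also $\Gamma_1\subset\Gamma\cap V(D')$. Hence (3.4) gives $d_1\le(a-p)n$ and $d_2\le pn$.

In degree $a$, the ideals $I+(D)$ and $(D)$ agree. Therefore
$$\mu\ge\dim(R/(D))_a-d_2=\sum_{i=a-p+1}^ac_i-d_2\ge p(a-p)n-d_2.$$
The last inequality is strict if $a-p=1$, because $c_2=n+1$. Substituting in (3.3) gives
$$e(\Gamma)\ge\epsilon(d)+(a-p-1)d_2,$$
with strict inequality if $a-p=1$. In either case $e(\Gamma)>\epsilon(d)$.

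So we may assume that no such factor exists. Let $F_1,\dots,F_m$ be a basis of $I_a$. If $m=1$, then $F_1$ is irreducible. If $m\ge2$, the $F_i$ have no common factor, so $\sum y_iF_i$ is irreducible in $R[y_1,\dots,y_m]$. It stays irreducible in the localisation $R\otimes_KK(y)$, which is a UFD. After extending $K$, we may thus assume that $I_a$ contains an irreducible form $F$.

**Step 2: Linkage.** Suppose that $h_i\ne0$ for some $i\ge a+3$. Choose $F'\in I\setminus(F)$ of some degree $b\ge2$, and link $\Gamma$ by $(F,F')$ to $\Gamma'$. This complete intersection has $h$-polynomial $h^{(n)}[a][b]$, of degree $a+b+2$.

By (2.2), the ideals $I_{\Gamma'}$ and $(F,F')$ differ in some degree at most $a+b+2-i\le b-1$. Hence $I_{\Gamma'}$ contains a form $F''\notin(F)$ of degree $b-1$. Link $\Gamma'$ by $(F,F'')$ to $\Gamma''$, with $h$-polynomial $h''$ and degree $d''=d-an$. Two applications of (2.2) give
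$$h=h^{(n)}[a]+t\,h'',\qquad\text{and hence}\qquad e(\Gamma)=e(\Gamma'')+(a-1)d''.$$

By induction $h''$ is admissible. If $a=1$, then $h$ is admissible by Lemma 2.1(a). If $a\ge2$, then $d''>0$, since otherwise $h_1=r+1$. In this case $e(\Gamma)>\epsilon(d'')=\epsilon(d)$.

**Step 3: The remaining cases.** We may now assume that $h_i=0$ for $i\ge a+3$. Recall that $h_i=c_i$ for $i<a$. If $I_2$ contains two coprime forms, Proposition 3.1 applies to a general Artinian reduction of $R/I$. So for $a\le2$ we may assume that $I_2\subset(F)$.

- **$a=1$.** Here $h_0,h_1,h_2$ are the first coefficients of $h^{(n)}/(1-t)=\sum_{j\ge0}t^{s(j)}$. Thus $h_i\ge h^{(d)}_i$ for $i\le2$, while $h_i=0$ for $i\ge4$. Every term in
$$W(d)-w(h)=\sum_i(i-3)(h_i^{(d)}-h_i)$$
is non-negative, and all terms vanish only if $h=h^{(d)}$.

- **$a=2$.** Here $h_2=n$, and (2.3) with $\theta=4$ gives $e(\Gamma)\ge\rho\ge4$.

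- **$a=3$.** Put $u=h_5-h_3$. By (2.3) with $\theta=4$,
$$e(\Gamma)=\frac{(d-5n/2)^2}{2n}+\rho+2-u.$$
This is at least 4 if $u\le2$. If $u\ge3$, then (2.1) gives successively $h_3\ge7$, $h_5\ge7+u$ and $h_4\ge9$. Hence $d\ge n+r+27+u$, and so $d-5n/2\ge u+7$. Therefore
$$e(\Gamma)\ge\frac{(u+7)^2}{32}+6-u=\frac{(u-9)^2}{32}+5.$$

- **$a\ge4$.** By (2.3) with $\theta=a+2$,
$$e(\Gamma)\ge\varphi(a):=\sum_{i<a}(a+2-i)c_i-\frac n2\Big(a+\frac12\Big)^2.$$
We have $\varphi(4)=5r+20-n/8>4$ and $\varphi(a+1)-\varphi(a)\ge3c_a-(a+1)n>0$.

In each case $h$ is admissible. ∎

### 3.3. The generic hyperplane

**Lemma 3.3.** *Let $X\subset\mathbb P^{r+3}$ be a locally factorial complete intersection 3-fold over $\mathbf k$, with homogeneous coordinate ring $R_X$. Put $K=\mathbf k(y_0,\dots,y_{r+3})$ and $z=\sum y_ix_i$. Then $R=(R_X\otimes K)/(z)$ is a UFD.*

*Proof.* The ring $R_X$ is normal, and $\operatorname{Pic}X=\mathbb ZH$ by the Grothendieck–Lefschetz theorem [SGA2, XII, Corollaire 3.7]. So $R_X$ has trivial class group and is a UFD. In particular, $x_0$ is prime in $R_X$, and $R'=R_X[y]/(z)$ is a domain.

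The ring $R'/(x_0)$ is Cohen–Macaulay of dimension $r+6$. Its spectrum is a vector bundle over the complement of the vertex in $\operatorname{Spec}R_X/(x_0)$, and the fibre over the vertex has dimension $r+4$. Hence $R'/(x_0)$ is a domain.

Moreover, $R'[1/x_0]\cong R_X[1/x_0][y_1,\dots,y_{r+3}]$ is a UFD. By Nagata's criterion $R'$ is a UFD, and so is its localisation $R$. ∎

## 4. Bounds of the genus

### 4.1. Complete intersection Calabi–Yau 3-folds

**Theorem 4.1.** *Let $X$ be a locally factorial complete intersection over $\mathbf k$ of Calabi–Yau type, and let $C\subset X$ be a curve of degree $d\geq1$. Then $g(C)\le G(d)$. Equality holds if and only if $C$ is ACM with $h$-polynomial $h^{(d)}$, and then $C$ lies in a hyperplane.*

*Proof.* Take $z$ and $R$ as in Lemma 3.3. The form $z$ is a non-zero-divisor on $(R_X/I_C)\otimes K$. Let $\Gamma\subset\operatorname{Proj}R$ be the section of $C_K$ by $z$, with $h$-polynomial $h$. Put $\mu=\dim_KI_\Gamma/I_CR$. For $m\gg0$, (3.2) gives
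$$\chi(\mathcal O_C(m))=\sum_{i\le m}\dim(R/I_CR)_i=(m+1)d-w(h)+\mu.$$
Thus $g(C)=w(h)-d+1-\mu$.

By Proposition 3.2 this is at most $G(d)$, with equality exactly when $h=h^{(d)}$ and $\mu=0$. The condition $\mu=0$ says that $R_X/I_C$ has depth two. The last assertion follows from $h^{(d)}_1\le r+1$. ∎

### 4.2. Arbitrary projective 3-folds

In this subsection $(X,H)$ is any polarised projective scheme of dimension 3 over $\mathbf k$, with $\delta$ and $\lambda$ as in Section 1.1. We use the following boundedness results.

**(B1)** Integral subschemes of bounded degree form a bounded family [SGA6, XIII, §6]. The genus of curves of fixed degree is bounded above.

**(B2)** Let $D$ vary in a bounded family of subschemes. Its reduced irreducible components $V_i$ are bounded in number and degree, and $(\prod I_{V_i})^\nu\subset I_D$ for a uniform $\nu$ [DS, §2].

**(B3)** Let $F$ vary over torsion-free sheaves of rank one on integral surfaces of bounded degree. Then the minimum over $\mathbb R$ of the Hilbert polynomial $P_F$ is bounded above.

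To see (B3), twist $F$ so that its slope lies in a fixed interval. This does not change $\min P_F$. Now apply Langer's theorem [Lan, §4]: semistable pure 2-dimensional sheaves of fixed multiplicity and slope, with $\chi$ bounded below, form a bounded family.

The next lemma uses the classical Serre construction in place of the wall-crossing in [Liu].

**Lemma 4.2.** *For each $\eta>0$ there are $k,\theta>0$ with the following property. If $C\subset X$ has degree $d\gg0$ and $-\chi(\mathcal O_C)\ge\eta d^2$, then $\deg(C\cap S)\ge\theta d$ for some integral surface $S\subset X$ of degree at most $k$.*

*Proof.* Fix a finite map $\pi\colon X\to\mathbb P^3$ with $\pi^*\mathcal O(1)=\mathcal O(mH)$. Fix $a$ such that $(\pi_*\mathcal O_X)(a)$ is globally generated. Then $\pi_*\mathcal O_C$ has a filtration with factors $\mathcal O_{C_i}(-a)$, for curves $C_i\subset\mathbb P^3$.

Put $u=\lfloor\eta d/(2m)\rfloor$. For large $d$,
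$$\sum_i\chi(\mathcal O_{C_i}(u-4))=\chi(\mathcal O_C)+(a+u-4)md<0.$$
So for some $i$ we have $\operatorname{Ext}^1(I_{C_i}(u),\mathcal O)=H^1(\mathcal O_{C_i}(u-4))^\vee\ne0$. The reflexive hull of a non-split extension is again a non-split extension
$$0\to\mathcal O\to\mathcal E\to I_{C'}(u)\to0,\qquad\emptyset\ne C'\subset C_i.$$

We have $c_2(\mathcal E)=\deg C'\le md<u^2/4$. By Schwarzenberger's inequality, which holds in any characteristic [Har, §3], $\mathcal E$ is unstable. So it has a saturated subsheaf $\mathcal O(u-j)$ with $j<u/2$. This subsheaf maps non-trivially to $I_{C'}(u)$, so $C'$ lies on a surface $D$ of degree $j\geq1$. Computing $c_2(\mathcal E)$ from the subsheaf gives
$$md\ge\deg C'\ge j(u-j)\ge ju/2.$$
Thus $j$ is bounded in terms of $\eta$, and $\deg(C_i\cap D)\ge u/2$.

For a module $M$ of finite length and a ring element $f$, the kernel and cokernel of $f$ have the same length. Hence the length of $M/fM$ does not increase on passing to a subquotient. Applying this at the generic points of $\pi(C)$ gives $m\deg(C\cap\pi^{-1}D)\ge u/2$.

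The schemes $\pi^{-1}D$ have dimension at most two and form a bounded family. By (B1) and (B2), $\mathcal O_{\pi^{-1}D}$ has a filtration of bounded length whose factors are quotients of twists of the sheaves $\mathcal O_{V_i}$. So $\deg(C\cap V_i)\ge\theta d$ for some $i$ and a uniform $\theta>0$. As $\deg V_i$ is bounded, $V_i$ is a surface when $d$ is large. ∎

For a curve $C$ of degree $d$, put $E(C)=\frac{d^2}{2\delta}+\lambda d+\chi(\mathcal O_C)$.

**Lemma 4.3.**

(a) *There is a constant $c$ such that $E(C)\ge-c\deg C$ for every curve $C$.*

(b) *For each $A$ there is $B$ with the following property. If $d=\deg C\gg0$ and $E(C)\le Ad$, then $d-\deg(C\cap S)\le B$ for some integral surface $S$ of degree $\delta$.*

*Proof.* Take $k$ and $\theta$ from Lemma 4.2, with $\eta=1/(4\delta)$. Choose $a$ such that $I_S(a)$ is globally generated for all integral surfaces $S$ of degree at most $k$.

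For such $S$, put $d_2=\deg(C\cap S)$ and $d_1=d-d_2$. The kernel $M$ of $\mathcal O_C\to\mathcal O_{C\cap S}$ is a quotient of $I_S$. It therefore has a filtration with factors $\mathcal O_{C_i}(-a)$, where $\sum\deg C_i=d_1$. This gives
$$E(C)\ge E(C\cap S)+\sum_iE(C_i)+d_1(d_2/\delta-a).\tag{4.1}$$
If $d_2\ge1$, then (B3) applied to $I_{C\cap S/S}$ gives
$$E(C\cap S)\ge\Big(\frac1{2\delta}-\frac1{2\deg S}\Big)d_2^2-c_0d_2\tag{4.2}$$
for a uniform constant $c_0$.

Choose $d_0\ge a\delta/\theta$ beyond which Lemma 4.2 applies. Choose $c\ge\max\{c_0,|\lambda|\}$ so that (a) holds for $d\le d_0$. Now let $d>d_0$. If $-\chi(\mathcal O_C)<\eta d^2$, then $E(C)\ge\lambda d$. Otherwise we can choose $S$ with $d_2\ge\theta d$, and (a) follows from (4.1), (4.2) and induction on $d$.

In (b), the hypothesis gives $-\chi(\mathcal O_C)\ge\eta d^2$ for large $d$. With $S$ as before, we obtain
$$(A+c)d\ge\Big(\frac1{2\delta}-\frac1{2\deg S}\Big)\theta^2d^2+d_1(\theta d/\delta-a).$$
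For large $d$, this forces $\deg S=\delta$ and bounds $d_1$. ∎

Consider a pair $(C,S)$, where $C$ is a curve of degree $d$ and $S$ is an integral surface of degree $\delta$. With $d_1$ as above, define its *type* $(\beta,\gamma)$ by
$$\beta=\lambda_S-\frac{d_1}\delta,\qquad-\chi(\mathcal O_C)=\frac{d^2}{2\delta}+\beta d+\gamma.$$
Both numbers lie in $\frac1{2\delta}\mathbb Z$, and $\beta\le\lambda$.

**Theorem 4.4.** *Suppose that $f\in\mathbb Z/\delta$ contains the degree of a curve. Among the pairs with $\deg C\equiv f$ there is a lexicographically largest type $(\beta_f,\gamma_f)$. For all large $d\equiv f$,*
$$g^X_{\max}(d)=\frac{d^2}{2\delta}+\beta_fd+\gamma_f+1.$$
*Moreover $\beta_0=\lambda$.*

*Proof.* Given a pair, define $Z$ by $I_Z=I_C\cap I_S$. Then $F=I_C/I_Z$ is torsion-free of rank one on $S$, and there are exact sequences
$$0\to F\to\mathcal O_Z\to\mathcal O_C\to0,\qquad0\to M\to\mathcal O_Z\to\mathcal O_S\to0.$$
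They give $P_F(t)=\frac\delta2t^2-(d+\delta\beta)t+\chi(\mathcal O_S)+\chi(M)-\chi(\mathcal O_C)$. Consequently
$$\gamma=\min P_F+\tfrac12\delta\beta^2-\chi(\mathcal O_S)-\chi(M).\tag{4.3}$$

When $d_1$ is bounded, the filtration of $M$ and Lemma 4.3(a) bound $\chi(M)$ from below. By (B1) and (B3), $\gamma$ is then bounded above. Fixing $\beta$ bounds $d_1$, so the largest type exists. Taking $C=\emptyset$ shows that $\beta_0=\lambda$.

Take a pair of type $(\beta_f,\gamma_f)$. For every large $j$, a section of $jH$ not vanishing on $S$ gives an inclusion $F(-j)\subset F\subset\mathcal O_Z$. This ideal defines a curve of degree $\deg C+j\delta$. Since $\min P_{F(-j)}=\min P_F$, the computation leading to (4.3) shows that this curve has the genus in the statement. This proves the lower bound.

In particular, a curve of maximal genus in large degree $d\equiv f$ satisfies $E(C)\le Ad$ for a fixed $A$. By Lemma 4.3(b), it belongs to a pair with $d_1\le B$, and so with $\gamma$ uniformly bounded above. Either $\beta=\beta_f$ and $\gamma\le\gamma_f$, or $\beta\le\beta_f-\frac1{2\delta}$. In both cases $\beta d+\gamma\le\beta_fd+\gamma_f$ for large $d$. ∎

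## 5. Applications

From now on $X$ is a smooth complex projective Calabi–Yau 3-fold with $\mathrm{NS}(X)=\mathbb ZH$.

### 5.1. Vanishing of enumerative invariants

Let $\mathsf{PT}_{m,d}$ be the stable pair invariant [PT] of degree $d$ and Euler characteristic $m$. Put
$$\mathsf P_d(q)=\sum_m\mathsf{PT}_{m,d}\,q^m,\qquad\mathsf V_d(q)=\sum_g\mathsf{GV}_{g,d}\,q^{1-g}(1+q)^{2g-2}.$$
The second sum is finite. The GW/PT correspondence [PP, Par], in the form recalled in [Liu, Section 6.2], states that
$$\log\Big(1+\sum_{d\ge1}\mathsf P_d(q)t^d\Big)=\sum_{d,k\ge1}\frac1k\mathsf V_d\big(-(-q)^k\big)t^{kd}.\tag{5.1}$$

Let $u(d)=g^X_{\max}(d)-1$. Let $u^*(d)$ be the maximum of $\sum u(d_i)$ over all partitions of $d$ into at least two parts. The maximum of the empty set is $-\infty$. The following argument is that of [LR, Section 5].

**Lemma 5.1.** *If $g-1\ge u(d)$ and $g-1>u^*(d)$, then $\mathsf{GV}_{g,d}=\mathsf{PT}_{1-g,d}$. This number is zero if $g-1>u(d)$.*

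*Proof.* A stable pair $\mathcal O_X\to F$ with support $C$ has $\chi(F)\ge\chi(\mathcal O_C)$. So $\mathsf P_d$ has order at least $-u(d)$ in $q$.

By Möbius inversion of (5.1), $\mathsf V_d-\mathsf P_d$ is a linear combination of products $\prod_i\mathsf P_{d_i}(\pm q^k)$ with $k\sum d_i=d$. In each product, either $k\ge2$ or there are at least two factors. So each product has order at least $-u^*(d)$.

It follows that $\mathsf V_d=\mathsf{PT}_{1-g,d}\,q^{1-g}+O(q^{2-g})$. The claim follows because the genus $g'$ term of $\mathsf V_d$ starts with $q^{1-g'}$. ∎

**Theorem 5.2.** *If $X$ is a complete intersection, then $\mathsf{GV}_{g,d}=0$ for all $d\ge1$ and $g>G(d)$. Moreover $N_d=\mathsf{PT}_{1-G(d),d}$.*

*Proof.* Theorem 4.1 gives $u(d)\le W(d)-d$. Lemma 2.2 then gives $u^*(d)<W(d)-d$. Apply Lemma 5.1. ∎

For arbitrary $X$, we have $h^0(H)=n/6+c_2(X)H/12>0$. So $\delta=n$, and $\lambda_S=\frac12$ for every surface $S$ of class $H$. Define $\epsilon_X(f)$ as the infimum of $E(C)$ over all curves $C$ that lie on a surface of class $H$ and have degree congruent to $f$ modulo $n$.

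**Corollary 5.3.** *The function $\epsilon_X$ has the properties stated in Corollary 1.5.*

*Proof.* A pair has $\beta=\frac12$ exactly when $d_1=0$, and then $\gamma=-E(C)\le-E(C\cap S)$. So if $\epsilon_X(f)\ne+\infty$, then $(\beta_f,\gamma_f)=(\frac12,-\epsilon_X(f))$. Otherwise $\beta_f<\frac12$, or the class contains no curve. Theorem 4.4 now gives the formula for $g^X_{\max}$.

For evenness, it suffices to consider Cohen–Macaulay curves $C\subset S$. Link $C$ to $C'$ by a divisor in $|\mathcal O_S(b)|$, with $b\gg0$. Then $d+d'=bn$ and $\chi(\mathcal O_{C'})-\chi(\mathcal O_C)=\frac{b+1}2(d-d')$. Hence $E(C')=E(C)$.

Finally, Theorem 4.4 gives a constant $c$ with $u(d)\le\frac{d^2}{2n}+\frac d2+c$ for all $d$. A partition of $d$ into $p\ge2$ parts has $\sum_{i<j}d_id_j\ge(p-1)d/2$. So
$$\sum_iu(d_i)\le\frac{d^2}{2n}+\frac d2+pc-\frac{(p-1)d}{2n}.$$
Thus $u^*(d)-\frac{d^2}{2n}-\frac d2\to-\infty$, and Lemma 5.1 gives the vanishing. ∎

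### 5.2. Extremal invariants

Let $X$ be a complete intersection. Let $\mathcal H_d$ be its Hilbert scheme of curves of degree $d$ and genus $G(d)$; in particular, $\mathcal H_0$ is a point. By Theorem 4.1, these curves are ACM, and every stable pair with the same invariants is surjective. So $\mathcal H_d$ is also the moduli scheme of these stable pairs.

By Theorem 5.2 and Behrend's theorem [Beh], $N_d$ is the Euler characteristic of $\mathcal H_d$ weighted by the Behrend function. Passing to a $\mathbb P^{m-1}$-bundle multiplies this weighted Euler characteristic by $\langle m\rangle$.

We also use that linkage by complete intersections takes flat families of Cohen–Macaulay curves to flat families, commutes with base change, and is an involution [Kle, §2].

**Theorem 5.4.** *The identity (1.2) holds whenever $d,d'\geq0$ and $d+d'=bn$ with $b\ge1$. Its four bracketed factors are non-zero.*

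*Proof.* Let $\mathcal F_{d,b}$ be the scheme of triples $(C,S,Z)$ with $C\in\mathcal H_d$, $S\in|H|$, $Z\in|\mathcal O_S(b)|$ and $C\subset Z$.

For $C\subset S$, the homogeneous ideal of $C$ in $S$ has Hilbert series $\sum_{j\ge d}t^{s(j)}/(1-t)^2$. Thus
$$h^0(I_{C/S}(b))=v_b(d),\qquad h^0(I_{C/X}(1))=v_1(d)+1.$$
The term $j=bn$ shows that $v_b(d)\ge1$.

All restriction maps $H^0(\mathcal O_X(i))\to H^0(\mathcal O_C(i))$ are surjective. By cohomology and base change, their kernels form vector bundles on $\mathcal H_d$. So $\mathcal F_{d,b}$ is a $\mathbb P^{v_b(d)-1}$-bundle over a $\mathbb P^{v_1(d)}$-bundle over $\mathcal H_d$. Its weighted Euler characteristic is the left side of (1.2).

By (2.2) and Lemma 2.1(b), the link of $C$ in $Z$ has $h$-polynomial $h^{(d')}$. Linkage therefore gives an isomorphism of schemes $\mathcal F_{d,b}\cong\mathcal F_{d',b}$. ∎

**Theorem 5.5.** *We have $N_d\ne0$ for all $d\ge1$. In particular, $g^X_{\max}(d)=G(d)$ for every smooth complex complete intersection Calabi–Yau 3-fold.*

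*Proof.* Applying Theorem 5.4 at most twice, with $b=\lceil d/n\rceil$, reduces us to $0\le d\le n/2$. Recall that $N_0=1$. When $G(d)\le1$, the values are known from the mirror theorems in genus zero [Giv, LT] and genus one [Pop, Table 1]:

| $X$ | $N_1$ | $N_2$ | $N_3$ | $N_4$ | $N_5$ |
|---|---|---|---|---|---|
| $X_5$ | 2875 | 609250 | | | |
| $X_{4,2}$ | 1280 | 92288 | 2560 | | |
| $X_{3,3}$ | 1053 | 52812 | 3402 | 5520393 | |
| $X_{3,2,2}$ | 720 | 22428 | 64 | 265113 | |
| $X_{2,2,2,2}$ | 512 | 9728 | 416256 | 14752 | 8782848 |

The remaining cases are $d=4$ on $X_{4,2}$, $d=5,6$ on $X_{3,2,2}$, and $d=6,7,8$ on $X_{2,2,2,2}$. By deformation invariance we may take $X$ general.

In these cases $k_r=2$, and each $C\in\mathcal H_d$ spans a linear space $\Lambda\cong\mathbb P^r$. Since $\operatorname{Pic}X=\mathbb ZH$, the equations of $X$ form a regular sequence on any $\mathbb P^{r+1}\supset\Lambda$. As at the start of the proof of Proposition 3.1, $C$ therefore lies on a complete intersection curve $Z\subset\Lambda$ of type $(k_1,\dots,k_{r-1})$. Its link $C'$ in $Z$ has $h$-polynomial $h^{(n/2-d)}$, so $C'$ is empty, a line or a conic.

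**The cases $d<n/2$.** The triples $(\Lambda,C',Z)$ in $\mathbb P^{r+3}$ form an irreducible family. The linked curves $C$ have constant Hilbert function, so the systems of equations of degrees $k_1,\dots,k_r$ vanishing on $C$ form a vector bundle over this family. Hence the relative Hilbert scheme with fibres $\mathcal H_d$, taken over all smooth $X$, is irreducible.

By [Knu, Theorem 1.2], a general $X_{3,2,2}$ contains an isolated smooth curve with $(d,g)=(5,2)$. By the same theorem, a general $X_{2,2,2,2}$ contains such curves with $(d,g)=(6,2)$ and $(7,3)$. These are the pairs $(d,G(d))$ in question.

Irreducibility now shows that $\mathcal H_d$ is finite and non-empty for general $X$. It has the expected dimension, so $N_d$ is its length, which is positive.

**The cases $d=n/2$.** Here $C=Z$. Complete intersections form a smooth open subset of the Hilbert scheme of $\mathbb P^{r+3}$, and the relative Hilbert scheme is open in a vector bundle over it. So $\mathcal H_d$ is smooth for general $X$.

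The ideal of $Z$ in $\Lambda$ contains one independent quadric fewer than the ideal of $X$. Hence $\Lambda$ lies on a quadric containing $X$. This quadric is unique because $\dim X\cap\Lambda=1$, and $Z=X\cap\Lambda$. Conversely, every $\mathbb P^r$ on a quadric containing $X$ cuts out a point of $\mathcal H_d$.

A quadric in $\mathbb P^{r+3}$ contains a $\mathbb P^r$ exactly when its rank is at most 6. For $r=2,3,4$, such quadrics form a locus of codimension $0,1,3$ and degree $1,7,84$. The quadrics through $X$ form a general linear system of dimension $0,1,3$. So exactly $1,7,84$ of them lie in this locus, and all of these have rank 6.

Each of them carries two families of spaces $\Lambda$, both parametrised by $\mathbb P^3$. Thus $\mathcal H_d$ is smooth of dimension three, and $N_{n/2}=-8,\,-56,\,-672$ respectively.

Finally, $N_d\ne0$ implies that $\mathcal H_d\ne\emptyset$ for every smooth $X$. ∎

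## References

[AFKPS] S. Alexandrov, S. Feyzbakhsh, A. Klemm, B. Pioline, T. Schimannek, *Quantum geometry, stability and modularity*, arXiv:2301.08066.

[Beh] K. Behrend, *Donaldson–Thomas type invariants via microlocal geometry*, Ann. of Math. 170 (2009).

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge University Press, 1998.

[DRS1] V. Di Gennaro, A. Rapagnetta, P. Sabatino, *On the genus of a curve in a projective 3-fold*, arXiv:2601.17852.

[DRS2] V. Di Gennaro, A. Rapagnetta, P. Sabatino, *The genus of a curve on Calabi–Yau threefolds*, arXiv:2610.25065.

[DS] L. van den Dries, K. Schmidt, *Bounds in the theory of polynomial rings over fields. A nonstandard approach*, Invent. Math. 76 (1984).

[EGH] D. Eisenbud, M. Green, J. Harris, *Higher Castelnuovo theory*, Astérisque 218 (1993).

[Giv] A. Givental, *Equivariant Gromov–Witten invariants*, Int. Math. Res. Not. (1996).

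[Gra] R. L. Graham, *On primitive graphs and optimal vertex assignments*, Ann. New York Acad. Sci. 175 (1970).

[Har] R. Hartshorne, *Stable reflexive sheaves*, Math. Ann. 254 (1980).

[HKQ] M.-x. Huang, A. Klemm, S. Quackenbush, *Topological string theory on compact Calabi–Yau: modularity and boundary conditions*, Lecture Notes in Phys. 757 (2009).

[Kle] J. O. Kleppe, *Liaison of families of subschemes in $\mathbb P^n$*, Lecture Notes in Math. 1389 (1989).

[Knu] A. L. Knutsen, *On isolated smooth curves of low genera in Calabi–Yau complete intersection threefolds*, arXiv:1009.4419.

[Lan] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004).

[Liu] Z. Liu, *Castelnuovo bound for curves in projective 3-folds*, arXiv:2407.20161.

[LLPZ] C. Li, Z. Liu, A. Perry, X. Zhao, *Generalized Bogomolov–Gieseker inequalities via Frobenius*, arXiv:2610.18595.

[LR] Z. Liu, Y. Ruan, *Castelnuovo bound and higher genus Gromov–Witten invariants of quintic 3-folds*, arXiv:2210.13411.

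[LT] A. Libgober, J. Teitelbaum, *Lines on Calabi–Yau complete intersections, mirror symmetry, and Picard–Fuchs equations*, Int. Math. Res. Not. (1993).

[Mig] J. Migliore, *Introduction to liaison theory and deficiency modules*, Birkhäuser, 1998.

[OAI] OpenAI, *Commuting Division-Coefficient Forms and the Artinian Eisenbud–Green–Harris Conjecture*, preprint, 2026, github.com/openai/math.

[Par] J. Pardon, *Universally counting curves in Calabi–Yau threefolds*, arXiv:2308.02948.

[Pop] A. Popa, *The genus one Gromov–Witten invariants of Calabi–Yau complete intersections*, arXiv:1007.3534.

[PP] R. Pandharipande, A. Pixton, *Gromov–Witten/Pairs correspondence for the quintic 3-fold*, J. Amer. Math. Soc. 30 (2017).

[PT] R. Pandharipande, R. P. Thomas, *Curve counting via stable pairs in the derived category*, Invent. Math. 178 (2009).

[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.

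[SGA6] P. Berthelot, A. Grothendieck, L. Illusie, *Théorie des intersections et théorème de Riemann–Roch*, Lecture Notes in Math. 225 (1971).
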